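\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\hpg}[5]{{}_{#1}\mathrm{F}_{\!#2}\!
  \left(\left.{#3 \atop #4}\right| #5 \right)}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}

\title{Transformations of rigid differential equations\\ of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines all coverings which pull back a non-Liouvillian linear
differential equation to an irreducible rigid equation. The order is arbitrary,
and irregular singularities are allowed. The coverings are those with a Galois
closure of genus 0, and those of degree 6, 8, 9, 10, 12, 18, 24 found by
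Vid\=unas for Gauss hypergeometric equations. The latter occur in order 2 only,
except for a symmetric square of the degree 9 transformation. We also prove the
sharp bound $24+18h$ for the degree of a covering with a Galois closure of
positive genus, where $h$ is the number of moduli of the transformed equation.
The bound does not depend on the order.
\end{abstract}

\section{Introduction}

A pull-back transformation of a linear differential equation is a substitution
\[
z\longmapsto\varphi(x),\qquad y(z)\longmapsto\theta(x)\,y(\varphi(x)),
\]
where $\varphi$ and $\theta'/\theta$ are rational functions. If the old and the
new equation are both determined by their local data, the substitution gives an
identity between special functions. Examples of order 2 and 3 are the formulas
of Gauss and Whipple:
\begin{align*}
\hpg21{2a,\,2b}{a+b+\frac12}{x}&=\hpg21{a,\,b}{a+b+\frac12}{4x(1-x)},\\
\hpg32{a,\,b,\,c}{1\!+\!a\!-\!b,\,1\!+\!a\!-\!c}{x}&=(1-x)^{-a}\,
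\hpg32{\frac a2,\,\frac{a+1}2,\,1\!+\!a\!-\!b\!-\!c}
{1\!+\!a\!-\!b,\,1\!+\!a\!-\!c}{\frac{-4x}{(1-x)^2}}.
\end{align*}
We ask which coverings $\varphi$ can appear when the order is not restricted.

By an {\em equation} $L$ of order $n$ on a compact Riemann surface $Y$ we mean a
differential module of dimension $n$ over $\CC(Y)$. Two equations are
{\em equivalent} if they become isomorphic after tensoring one of them with an
equation of order 1. This accounts for the factor $\theta$, and also for
contiguity and apparent singularities. An equation is {\em Liouvillian} if the
identity component of its differential Galois group is solvable. For irreducible
$L$ we put
\[
h(L)=\dim H^1(Y,\,j_{!*}\ad L),
\]
where $\ad L$ consists of the traceless endomorphisms and $j_{!*}$ is the middle
extension. This even number counts the moduli of $L$ when the formal local data
and the determinant are fixed. An irreducible equation on $\PP^1$ is {\em rigid},
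that is, determined by its formal local data, exactly when $h(L)=0$
\cite{katzrig,be}. The irreducible equations for the functions
${}_p\mathrm F_q$ and the Jordan--Pochhammer equations are rigid. A general Heun
equation has $h=2$.

We call a covering {\em classical} if its Galois closure has genus 0. These are
the coverings $\PP^1/H\to\PP^1/G$, where $H\subset G$ are finite groups of
fractional-linear transformations. Vid\=unas \cite{vid} classified the
transformations between Gauss equations which start from the local exponent
differences $1/k,1/\ell,1/m$ with $1/k+1/\ell+1/m<1$. The coverings in Table 1 of
\cite{vid} are classical. The existing coverings in Table 2 of \cite{vid} are
not, and we recall their nine branching patterns in Table \ref{tab}. The signs
$=$ separate the fibers, and exponents count repetitions.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|l||c|c|l|}
\hline
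$(k,\ell,m)$&$d$&Branching pattern&$(k,\ell,m)$&$d$&Branching pattern\\
\hline\hline
$(2,3,7)$&8&$2^4=3^2\,1^2=7\;1$&$(2,3,8)$&10&$2^5=3^3\,1=8\;1^2$\\
$(2,3,7)$&9&$2^4\,1=3^3=7\;1^2$&$(2,3,8)$&12&$2^6=3^4=8\;2\;1^2$\\
$(2,3,7)$&10&$2^5=3^3\,1=7\;2\;1$&$(2,3,9)$&12&$2^6=3^4=9\;1^3$\\
$(2,3,7)$&18&$2^9=3^6=7^2\,2\;1^2$&$(2,4,5)$&6&$2^3=4\;1^2=5\;1$\\
$(2,3,7)$&24&$2^{12}=3^8=7^3\,1^3$&&&\\
\hline
\end{tabular}
\end{center}
\caption{Non-classical coverings}\label{tab}
\end{table}

The main result is that this table remains complete in all orders.

\begin{theorem}\label{main}
Let $L$ be a non-Liouvillian equation of order $n$ on $\PP^1$, and let $\varphi$
be a non-constant rational function such that $\varphi^*L$ is irreducible and
rigid. Then $L$ is rigid, and one of the following holds.
\begin{enumerate}
\item The covering $\varphi$ is classical.
\item $n=2$, the covering has a branching pattern of Table $\ref{tab}$, and $L$
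is equivalent to a Gauss equation whose projective local monodromies have the
orders $k,\ell,m$ shown there.
\item $n=3$, the covering is the one of degree $9$ in Table $\ref{tab}$, and $L$
is equivalent to the symmetric square of a Gauss equation with the orders
$2,3,7$.
\end{enumerate}
All these cases occur. Every classical covering occurs for equations of
arbitrarily large order.
\end{theorem}

The maximal degree 24 is the first instance of a bound which needs no rigidity.

\begin{theorem}\label{bound}
Let $\varphi:X\to Y$ be a non-classical covering of compact Riemann surfaces, and
let $L$ be a non-Liouvillian equation of any order on $Y$. If $\varphi^*L$ is
irreducible, then
\[
\deg\varphi\le 24+18\,h(\varphi^*L).
\]
Equality is attained in the degrees $24\cdot7^j$ for all $j\ge0$.
\end{theorem}

Liouvillian equations have to be excluded from both theorems. Already in order 2,
algebraic hypergeometric functions and incomplete elliptic integrals have
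non-classical transformations of unbounded degree \cite{vid2}.

The earlier classifications known to us concern the orders 2 and 3. In order 2,
Theorem \ref{main} is essentially the result of \cite{vid,vid2}, and we deduce it
from there. The related inclusions of Fuchsian groups are listed in \cite{sing},
and coverings which preserve the dimension of an isomonodromic family of order 2
are studied in \cite{dl}. Kato \cite{kato} classified the transformations whose
result is an irreducible ${}_3\mathrm F_2$ equation without logarithmic
solutions; this overlaps with our Lemma \ref{three}. For pull-backs of Gauss
equations to $\PP^1$ the degree bound is known; see \cite{hv}, where the value 60
is attained for Heun equations, and \cite{hk}. In order 2 one counts singular
points. In order $n$ a rigid equation can have $n+1$ of them, and that count
gives only a bound which grows with $n$. We use instead the inequality $h\ge0$
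for the pull-backs of $L$ under auxiliary Galois coverings. For regular
singularities this inequality is due to Scott \cite{scott}.

Section \ref{local} describes how local data change under a covering. The
branching patterns for rigid equations are determined in Section \ref{patterns},
and the degree bound is proved in Section \ref{degree}. Section \ref{ids} shows
that all stated transformations exist.

\section{Transformation of local data}\label{local}

Let $L$ have order $n\ge2$, and put $M=n^2-1$. For $z\in Y$, let $L_z$ be the
formal module at $z$, and let $q_1,\dots,q_n$ be its exponential parts. The
irregularity of $\End L_z$ is the integer $I_z=\sum\deg(q_i-q_j)$, where the sum
is over the ordered pairs with $q_i\ne q_j$. Let $P_z$ be the number of these
pairs. Let $Z_z(e)$ be the dimension of the endomorphism algebra of the pull-back
of $L_z$ under a branching of order $e$. We define
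\begin{align*}
D_z(e)&=n^2-Z_z(e)+eI_z, & D_z&=D_z(1),\\
\eps_z(e)&=M(e-1)+D_z(e)-eD_z, & \eta_z(e)&=\eps_z(e)/e,\\
u_z(e)&=\eta_z(e)+1-1/e=Z_z(1)-Z_z(e)/e.
\end{align*}
The point $z$ is called {\em singular} if $D_z>0$. We call $L$ {\em Fuchsian} if
all $I_z$ vanish; it is then equivalent to an equation with regular
singularities. For irreducible $L$, the Euler--Poincar\'e formula
\cite[Section 2.9]{katzes}, \cite[Section 3]{arinkin} reads
\begin{equation}\label{ep}
h(L)=M(2g_Y-2)+\sum_z D_z .
\end{equation}

\begin{lemma}\label{loc}
Fix $z$ and omit it from the notation.
\begin{enumerate}
\item Either $D(e)=0$ or $D(e)\ge2n-2$. Besides, $D(e)\ge eI+P$.
\item There is a divisor $a$ of $n$ such that $\eta(e)=1/e-1$ for $e\mid a$, and
$\eta(e)\ge1/a-1$ for all $e$.
\item $0\le u(e)\le u(\operatorname{lcm}(e,e'))\le u(e)+u(e')$. In particular,
for coprime $e,e'$,
\begin{equation}\label{pair}
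\eta(ee')\le\eta(e)+\eta(e')+(1-1/e)(1-1/e').
\end{equation}
\item If $I>0$, then either $I\ge n$ and $P\ge2n-2$, or $I=n-1$ and $P=n(n-1)$.
\item If $I=0$, then $D(e)$ is the dimension of the conjugacy class of the $e$-th
power of the local monodromy, and $u(e)\ge n-n^2/e$. If moreover $\eps(e)=0$,
then $n\equiv\pm1\pmod e$.
\end{enumerate}
\end{lemma}
\proof By the Levelt--Turrittin theorem, $L_z$ is a direct sum of modules
$V\otimes U_k$, with $V$ irreducible and $U_k$ a unipotent Jordan block of size
$k$. Let $v(V,j)$ be the number of summands $V\otimes U_k$ with $k\ge j$. The
dimension of the space of homomorphisms between two modules is the scalar product
of their vectors $v$. The entries of $v$ sum to at most $n$. Hence
$\|v\|^2\le(n-1)^2+1$, unless the module is a sum of $n$ copies of one module of
rank 1. Also, endomorphisms preserve the exponential parts, so
$\|v\|^2\le n^2-P$. Applied to the pull-back, these two remarks give part 1.

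A number $\zeta\in\CC^*$ permutes the coordinates of $v$, by tensoring with the
regular module of rank 1 and monodromy $\zeta$. The projection formula gives
$Z(e)=\sum_{\zeta^e=1}\langle v,\zeta v\rangle$. Therefore
\begin{equation}\label{proj}
e\,u(e)=\sum_{\zeta^e=1}\big(\|v\|^2-\langle v,\zeta v\rangle\big)
=e\,\|v-\pi_ev\|^2,
\end{equation}
where $\pi_e$ is averaging over the group $\mu_e$ of $e$-th roots of unity. The
$\pi_e$ are commuting orthogonal projections with
$\pi_e\pi_{e'}=\pi_{\operatorname{lcm}(e,e')}$, which gives part 3. By comparing
determinants, the stabilizer of $v$ is a group $\mu_a$ with $a\mid n$. The terms
of (\ref{proj}) are zero for $\zeta\in\mu_a$ and positive integers otherwise. So
$\eps(e)\ge1-\gcd(e,a)$, with equality if $e\mid a$. Part 2 follows.

Let $I>0$. Then clearly $P\ge2n-2$. If $r$ is the largest ramification index of
the $q_i$, then $I\ge P/r$, which settles the case $r=1$. For $r\ge2$, some $q_i$
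has $r$ conjugates, all of the same multiplicity $k$. Then
$P/r\ge k(n-k)+k(n-rk)\ge n-1$, with equality only for $k=1$, $r=n$. This gives
part 4.

Let $I=0$. The endomorphisms are then the matrices commuting with the monodromy,
and $Z(1)\ge n$. The entries of $v$ sum to $n$, and $\mu_e$ acts freely on the
relevant coordinates. By (\ref{proj}), $e\,u(e)=\sum(v_i-v_j)^2$, summed over the
unordered pairs of coordinates in a common $\mu_e$-orbit. This equals $e-1$ only
if $v$ differs from a $\mu_e$-invariant vector by $\pm1$ in one coordinate. \qed

Let $\varphi:X\to Y$ be a covering of degree $d$. For $x\in X$ above $z$, let
$e_x$ be the branching order, and write $D_x=D_z(e_x)$, $\eps_x=\eps_z(e_x)$, and
so on. If $\varphi^*L$ is irreducible, then (\ref{ep}) and the Hurwitz formula
give
\begin{equation}\label{hpull}
h(\varphi^*L)=M(2g_X-2)+\sum_xD_x=d\,h(L)+\sum_x\eps_x .
\end{equation}
Moreover $h(\varphi^*L)\ge h(L)$, because $\ad L$ is a direct summand of
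$\varphi_*\varphi^*\ad L$.

A {\em signature} is a family $e=(e_z)$ of positive integers, almost all equal to
1. We list only the entries greater than 1, and put
\begin{align}
\kappa(e)&=2g_Y-2+\sum_z(1-1/e_z),\nonumber\\
\Psi(e)&=h(L)+\sum_z\eta_z(e_z)=M\kappa(e)+\sum_zD_z(e_z)/e_z.\label{psi}
\end{align}
The two expressions for $\Psi$ agree by (\ref{ep}). In particular
$\Psi\ge M\kappa$. Let $N_z$ and $p_z$ be the least common multiple and the
maximum of the branching orders above $z$. Let $t_z$ be the number of unramified
points above $z$. The Galois closure of $\varphi$ has the branching orders $N_z$,
so $\varphi$ is classical exactly when $\kappa(N)<0$.

An equation is {\em Lie-irreducible} if it stays irreducible under every
covering. For $n\ge2$ such an equation is not Liouvillian.

\begin{lemma}\label{glob}
Let $L$ be Lie-irreducible.
\begin{enumerate}
\item If $\kappa(e)=0$, then $\Psi(e)\ge(2n-2)/\max e_z$.
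\item If $e$ has at least three entries, or exactly two equal entries, then
$\Psi(e)\ge0$.
\item If $h(L)=0$, then $Y=\PP^1$, the numbers $a_z$ of Lemma $\ref{loc}$ are
pairwise coprime, and at most two of them exceed $1$.
\end{enumerate}
\end{lemma}
\proof If $\kappa(e)=0$, there is a Galois covering of genus 1 with the branching
orders $e_z$. If all $D_z(e_z)$ were zero, the pull-back would be Fuchsian with
abelian projective monodromy, hence Liouvillian. So some $D_z(e_z)\ge2n-2$. In
part 2 we may assume $\kappa(e)<0$. Then there is a Galois covering
$\pi:\PP^1\to\PP^1$ with the branching orders $e_z$, and
$\Psi(e)\deg\pi=h(\pi^*L)\ge0$. In part 3, we get $Y=\PP^1$ from (\ref{ep}) and
part 1. Three numbers $a_z>1$, or a common prime divisor of two of them, would
give a signature violating part 2. \qed

\begin{lemma}\label{red}
Let $L$ be non-Liouvillian and $\varphi^*L$ irreducible. Then
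$L\cong\psi_*(L'\otimes K)$, where $\psi:Y'\to Y$ is a covering, $L'$ is
Lie-irreducible of order at least $2$, and $K$ is irreducible with a finite
Galois group. The base change $\varphi':X'\to Y'$ of $\varphi$ is connected of
degree $d$, and $h(\varphi'^*L')\le h(\varphi^*L)$. If $\varphi$ is
non-classical, so is $\varphi'$.
\end{lemma}
\proof The decomposition is Clifford theory for the identity component of the
differential Galois group; compare \cite[Section 2.7]{katzgal}. The covering
$\psi$ corresponds to the stabilizer of an isotypic component. The multiplicity
space is a projective representation of a finite group, and it lifts to $K$
because the fundamental group of a punctured curve is free. The equation
$\varphi^*L$ is a direct image from $X'$, so $X'$ is connected. The direct image
of $\ad\varphi'^*L'$ is a direct summand of $\ad\varphi^*L$, which gives the
inequality. Finally, the Galois closure of $\varphi'$ covers that of
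$\varphi$. \qed

\section{Possible branching patterns}\label{patterns}

In this Section we prove the direct part of Theorem \ref{main}. Until
Lemma \ref{last} we assume that $L$ is Lie-irreducible, that $h(\varphi^*L)=0$,
and that $\varphi$ is non-classical. Then $h(L)=0$, $X=Y=\PP^1$, there are at
least three branch points, and
\begin{equation}\label{basic}
\sum_zD_z=\sum_xD_x=2M,\qquad\sum_x\eps_x=0,\qquad\sum_xe_xu_x=2d-2.
\end{equation}

\begin{lemma}\label{irr}
If $L$ is not Fuchsian, then $n\ge6$ and $d\le2n$.
\end{lemma}
\proof Let $I=I_z>0$ and $P=P_z$. Since $\kappa(N)\ge0$, formula (\ref{psi})
gives $\Psi(N)>I$. By part 3 of Lemma \ref{loc},
\[
I+2<\Psi(N)+\kappa(N)+2=\sum_zu_z(N_z)\le\sum_xu_x\le d-1 .
\]
Hence $d\ge I+4$, and $2M\ge dI+P\ge I(I+4)+P$. This fails for $I=n-1$,
$P=n(n-1)$. So $I\ge n$ and $P\ge2n-2$, and both claims follow. \qed

\begin{lemma}\label{two}
If $n=2$, then case $2$ of Theorem $\ref{main}$ holds.
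\end{lemma}
\proof Both equations are Fuchsian with three singular points. Let
$k,\ell,m\le\infty$ be the orders of the projective local monodromies of $L$. As
$L$ is not Liouvillian, $1/k+1/\ell+1/m<1$. We now count as in \cite{vid}. At
least $d+2$ points lie above the three singular points. At most
$\lfloor d/k\rfloor+\lfloor d/\ell\rfloor+\lfloor d/m\rfloor\le d-1$ of them are
non-singular. So both estimates are exact. Hence there are no other branch
points, and the non-singular points have the orders exactly $k,\ell,m$. Thus
$\varphi$ transforms the Gauss equation with the exponent differences
$1/k,1/\ell,1/m$ into a Gauss equation; here we replace $\infty$ by a large
integer. By \cite[Section 2]{vid}, it is listed in Table 1 or Table 2 of that
paper. Being non-classical, it is in Table 2. \qed

From now on $n\ge3$. The next Lemma turns the equation $\sum\eps_x=0$ into a
bound for a sum of non-negative terms.

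\begin{lemma}\label{weights}
Let $T$ be a set of three points which contains all branch points with $a_z>1$.
Put $\Theta=\sum_{z\in T}(1-1/a_z)$, so that $\Theta<2$.
\begin{enumerate}
\item There are real numbers $w_z$ with sum $0$, vanishing outside $T$, such that
the positive ones sum to $\Theta$, and
\[
y_z(e):=\eps_z(e)-e\,w_z\ge0
\]
for all branch points $z$ and all $e\ge2$. They satisfy
\begin{equation}\label{budget}
B:=\sum_{e_x\ge2}y_x=\sum_zt_zw_z .
\end{equation}
\item Every branch point $z$ is singular. Hence $t_z\le n+1$.
\end{enumerate}
\end{lemma}
\proof Let $\eta^*_z=\inf_{e\ge2}\eta_z(e)$. It equals $1/a_z-1$ if $a_z>1$, and
is non-negative otherwise. By Lemma \ref{glob}, $\sum_{z\in T}\eta_z^*\ge0$. For
$z\in T$ we take $w_z=\eta_z^*$ if $a_z>1$. At the other points of $T$ we choose
$w_z\in[0,\eta^*_z]$ in any way so that the total is 0. Then
$\sum_xy_x=\sum_x\eps_x=0$ and $y_z(1)=-w_z$, which gives (\ref{budget}).

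A ramified point above a non-singular point has $\eps_x\ge M$ and
$e_xu_x\ge n^2$. If $L$ is not Fuchsian, this contradicts (\ref{basic}) and
Lemma \ref{irr}. If $L$ is Fuchsian, it has at least three singular points, and
they include all points with $a_z>1$. So $T$ can be chosen among them. A singular
point has $t_z\le2M/(2n-2)=n+1$. Then $M\le B<2(n+1)$, a contradiction. \qed

From now on $T$ consists of branch points. We will often use that
$\sum c_zw_z\le\Theta\max c_z$ for non-negative $c_z$. When the branch points are
$z_1,z_2,z_3$, we use the indices $1,2,3$ for the quantities attached to them.
The argument of the next Lemma is of the kind used in \cite{vf}.

\begin{lemma}\label{none}
No covering has the branching pattern $2^3=3^2=3\;2\;1$ or
$2^9=3^6=5^3\,2\;1$.
\end{lemma}
\proof Let $k=3$ or $5$ respectively. Pull back the Galois covering with the
signature $(2,3,k)$, whose group $G$ is $A_4$ or $A_5$. The result branches above
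two points only, so its monodromy group is cyclic of order $k$. This group is the
image in $G$ of a subgroup of index $d$ in the fundamental group. Hence $|G|/k$
divides $d$. But $4\nmid6$ and $12\nmid18$. \qed

\begin{lemma}\label{big}
Either $n=3$, or $n=4$ and $\Theta=3/4$.
\end{lemma}
\proof Suppose not, and put $\lambda=\max(\Theta,1/2)$. By Lemma \ref{glob},
$\Theta\le1-1/n$ if $n$ is a prime power, and $\Theta\le7/6$ if $n=6$. Checking
$n\le9$ directly and using $\lambda<2$ for larger $n$, we get
\begin{equation}\label{units}
M\ge30\lambda,\qquad n-1>4\lambda,\qquad 1\le2\lambda .
\end{equation}
The first inequality is strict for $n\ge7$. Let $t$ be the largest $t_z$ among
the branch points, so that $B\le t\lambda$. Note that $\Psi(p)$ is the sum of
$y_z(p_z)/p_z$ over the branch points.

\smallskip\noindent{\bf Step 1: unramified points.}
Let $z$ be a branch point with $t_z>0$. We have $t_zD_z\le2M$ and
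$\eta_z(p_z)\le B/p_z+\lambda$. Therefore
\[
M\,(1-1/p_z-2/t_z)\le(t/p_z+1)\,\lambda .
\]
If $t_z=t\ge6$, this gives $M\le(3t+6)\lambda\le4(n+1)\lambda$, contrary to
(\ref{units}). So $t\le5$. The same inequality now shows that $t_z\le3$ whenever
$p_z\ge3$.

\smallskip\noindent{\bf Step 2: the number of branch points.}
With four or more branch points, $p=(2,2,2,2)$ or $\kappa(p)\ge1/6$. By Lemma
\ref{glob}, $\Psi(p)\ge\min(n-1,M/6)>4\lambda$, whereas
$\Psi(p)\le B/2\le5\lambda/2$. So there are three branch points, and $d+2$ points
above them. Let $p_1\le p_2\le p_3$. If $p_1\ge3$, then similarly
$\Psi(p)\ge\min((2n-2)/3,M/12)>\lambda\ge B/3\ge\Psi(p)$. Hence $p_1=2$. Also
$p_2\ge3$, since $\varphi$ is not classical.

\smallskip\noindent{\bf Step 3: the case $p_2\ge4$.}
Here $\Psi(p)\ge\min((n-1)/2,M/20)\ge3\lambda/2$. Two ramified points above $z_1$
would give $\Psi(p)\le B/4\le5\lambda/4$. So there is only one, and the other two
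fibers have three points in total. Then $p_3=d\ge5$ and $t=d-2\le5$, and
\[
30\lambda\,(1/4-1/d)\le M\kappa(p)\le\Psi(p)\le B/2\le(d-2)\lambda/2 .
\]
This fails for $d=6,7$. For $d=5$ all terms are equal. This forces $M=30\lambda$,
$D_1(2)=0$, $y_1(2)=B=3\lambda$ and $w_1=\lambda$. Then $\eps_1(2)=M/6$ and
$D_1=5M/12$. As $n\le6$, we get $n=5$ and $D_1=10$. But the class of a projective
involution has dimension $2i(5-i)\ne10$. Hence $p_2=3$.

\smallskip\noindent{\bf Step 4: the case $N_2=6$, $N_3\ge4$.}
If $p_3=3$, both fibers contain the orders 2 and 3. Then (\ref{pair}) gives the
contradiction
\[
5\lambda\le M/6\le\Psi(2,6,6)\le B/2+w_2+w_3+2/3\le29\lambda/6 .
\]
If $p_3\ge4$, it gives
\[
30\lambda\,(1/3-1/p_3)\le\Psi(2,6,p_3)\le B/2+w_2+1/3 .
\]
For $p_3\ge5$ the left side is at least $4\lambda$, and the right side is at most
$19\lambda/6$. For $p_3=4$, the sum of $1-e_x/p_i$ over the three fibers is
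$2-d/12\le19/12$. So $t_1/2+2t_2/3+1/3\le19/12$, whence $t_1\le2$ and $t_2\le1$.
The right side is then at most $13\lambda/6$, while the left side is
$5\lambda/2$.

\smallskip\noindent{\bf Step 5: the remaining case.}
After interchanging $z_2,z_3$ if necessary, we have $N_1=2$, $N_2=3$ and
$N_3\ge6$. The Hurwitz formula and (\ref{budget}) become
\begin{gather}
3t_1+4t_2+\sum_{x\mapsto z_3}(6-e_x)=12,\label{hur}\\
B=(d-t_1)\frac{y_1(2)}2+(d-t_2)\frac{y_2(3)}3
+\sum_{x\mapsto z_3,\ e_x\ge2}y_3(e_x).\nonumber
\end{gather}
Write $\Psi_e=\Psi(2,3,e)=y_1(2)/2+y_2(3)/3+y_3(e)/e$. If coprime orders
$2\le e<e'$ occur above $z_3$, then by (\ref{pair})
\begin{equation}\label{pair3}
30\lambda\Big(\frac16-\frac1{ee'}\Big)\le\Psi_{ee'}\le
\frac Bb+w_3+\Big(1-\frac1e\Big)\Big(1-\frac1{e'}\Big),
\end{equation}
where $b=\min(d-t_1,d-t_2,e)\ge2$.

{\em (a) Suppose that $p_3\ge7$.} Let $H\ge1$ be the sum of $e_x-6$ over the
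points with $e_x\ge7$. Summing $e\Psi_e\ge5\lambda(e-6)$ over these points gives
$5\lambda H\le Bd/(d-t)$. So
\[
5H\le td/(d-t),\qquad d\ge6+H .
\]
This is impossible for $t\le2$. For $t=5$ we have $t_1=5$, and (\ref{hur}) gives
$H\ge3$, which is impossible as well. For $t=4$ we have $t_1=4$ and $H=1$. By
(\ref{hur}) the orders 5 and 7 occur, and $t_2=t_3=0$. Then (\ref{pair3}) gives
$29\lambda/7\le4\lambda$. For $t=3$ we get $d=7$, and the pattern is
$2^2\,1^3=3^2\,1=7$. Here $4\eta_1(2)+6\eta_2(3)+7\eta_3(7)=0$, so
\[
M/6\le7\Psi_7=-\tfrac72\,\eta_2(3)-\tfrac{21}4\,\eta_3(7).
\]
The right side is at most $7/3$ if $7\nmid n$, since $\eps_3(7)\ge1-\gcd(7,a_3)$.
It is less than 7 if $7\mid n$. The left side is at least $5/2$ and 8
respectively.

{\em (b) Suppose that $p_3=6$.} Then $\Psi_6\ge(n-1)/3>\lambda$. If $t\le3$, we
have $\Psi_6\le B/3\le\lambda$. Otherwise (\ref{hur}) gives $t_1=4$, $t_2=0$, and
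all orders above $z_3$ are 6. If $d\ge12$, then $\Psi_6\le B/6<\lambda$. If
$d=6$, then $\eps_1(2)+2\eps_2(3)+\eps_3(6)=0$. From $u_3(6)\ge u_3(3)$ we get
$\eps_3(6)\ge2\eps_3(3)-1$, and Lemma \ref{glob} gives
$\eps_2(3)+\eps_3(3)\ge0$. Hence $2n-2\le6\Psi_6=-4\eps_2(3)-2\eps_3(6)\le2$.
Each alternative is contradictory.

{\em (c) Suppose that $p_3\le5$.} As $N_3\ge6$, there are coprime orders
$2\le e<e'\le5$ above $z_3$. Assume first that we can take $e\ge3$. Then $d\ge7$,
and (\ref{hur}) gives $t_1\le3$, $t_2\le2$, $t_3\le1$. So $b\ge3$ and
$B/b+w_3\le4\lambda/3$. Inequality (\ref{pair3}) now says
$5\lambda/2\le7\lambda/3$ if $ee'=12$, and implies $3\lambda\le38\lambda/15$ if
$ee'\ge15$.

Therefore the set of orders greater than 1 above $z_3$ is $\{2,3\}$ or $\{2,5\}$.
For $\{2,3\}$, the only solution of (\ref{hur}) is the first pattern of Lemma
\ref{none}. For $\{2,5\}$ with $t_3>0$, the only solution is the second pattern.
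For $\{2,5\}$ with $t_3=0$ we have $t_1,t_2\le2$, and (\ref{pair3}) gives
$2\lambda\le\lambda+2/5$, which is false. \qed

In the two remaining cases $L$ is Fuchsian, by Lemma \ref{irr}. We denote its
local monodromy at $z_i$ by $g_i$.

\begin{lemma}\label{four}
The case $n=4$, $\Theta=3/4$ is impossible.
\end{lemma}
\proof Let $a_1=4$. The eigenvalues of $g_1$ form a coset of $\mu_4$. So
$D_1(e)=12,8,0$ for $\gcd(e,4)=1,2,4$. It follows that $y_1(4)=0$, and $y_1(e)>0$
for the other $e\ge2$. Non-central classes in $\mathrm{GL}_4$ have the dimensions
$6,8,10,12$, and the remaining $D_z$ sum to 18. The type $12+6+6+6$ is
impossible, since three scalar multiples of pseudo-reflections have a common
eigenvector. So $(D_2,D_3)$ is $(8,10)$ or $(6,12)$, and $z_1,z_2,z_3$ are the
branch points.

Let $D_2=8$. Then $\eps_2(e)=7e-15+D_2(e)$. As $a_2=1$, we have $D_2(2)\ne0$, so
$\eta_2(e)\ge2$ for all $e\ge2$. We take $w_2=3/4$, $w_3=0$. Then
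$y_2(e)\ge5/2$. But $t_2\le3$ gives $B\le9/4$.

Let $D_2=6$. Then $\eps_2(e)=9e-15+D_2(e)$, and again we may take $w_2=3/4$,
$w_3=0$. We have $B\le3t_2/4$ and $t_2\le5$. So all ramified points above $z_2$
have $e_x=2$, $D_x=0$ and $y_x=3/2$. If there are $i\ge1$ of them, then
$t_2\ge2i$.

For $t_2=2$ we get $d=4$, with a single point above $z_1$ and two points above
$z_3$. Such a covering is classical. For $t_2=3$ we get $d=5$, and $\varphi^*L$
has the impossible type $12+6+6+6$. For $t_2\ge4$, formula (\ref{basic}) shows
that all orders above $z_1$ are divisible by 4. So $t_2=4$, $i=2$ and $d=8$. Then
two points lie above $z_3$. They have $0=\eps_x=3e_x-15+D_x$, and their $D_x$ sum
to 6. Hence $D_3(5)=0$ and $D_3(3)=6$. But if $g_3^5$ is scalar, then
$D_3(3)=D_3=12$. \qed

\begin{lemma}\label{three}
If $n=3$, then case $3$ of Theorem $\ref{main}$ holds.
\end{lemma}
\proof All $D_z(e)$ are $0$, $4$ or $6$. We have $\eps_z(e)=4e-8+D_z(e)$ if
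$D_z=4$, and $\eps_z(e)=2e-8+D_z(e)$ if $D_z=6$. So $\eps_x=0$ implies
$e_x\in\{1,2,4\}$. If $\Theta=0$, all $\eps_x$ vanish. Then $N=p$ and
$\Psi(N)=0$, which is impossible for $\kappa(N)\ge0$. Hence $\Theta=2/3$, and we
may assume that the eigenvalues of $g_1$ form a coset of $\mu_3$. The singular
points are then $z_1,z_2,z_3$, with $D_i=6,4,6$. We have $y_1(3)=0$, and
$y_1(e)\ge10/3$ for the other $e\ge2$.

Suppose that $D_2(2)=4$. We may take $w_2=2/3$, $w_3=0$, so that
$B\le2t_2/3\le8/3$. Then $N_1=3$. A point of order 2 above $z_2$ has $y_x=8/3$;
this forces $t_2=4$ and $\sum D_x>16$. Further, $y_2(3)=2+D_2(3)$, and
$y_2(e)>B$ for $e\ge4$. So $D_2(3)=0$, and the fiber is $3\;1^3$ or $3\;1^4$. In
the latter case $t_1>0$, and again $\sum D_x>16$. In the former case
$\eps_x=0$ above $z_3$, so the pattern is $3^2=3\;1^3=4\;2$, with $D_3(4)=0$.

We normalize the eigenvalues of $g_1$ to $1,\omega,\omega^2$ and those of $g_2$
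to $1,1,\omega$, where $\omega$ is a primitive cube root of unity. Then
$g_3^{-1}$ has eigenvalues $\xi,\pm\sqrt{-1}\,\xi$ with $\xi^3=\omega$. For every
primitive ninth root of unity $\xi$, these numbers interlace with
$1,\omega,\omega^2$ on the unit circle. By the interlacing criterion
\cite[Theorem 4.8]{bh} the monodromy group is finite, a contradiction.

So $D_2(2)=0$. Then $w_2=0$, $w_3=2/3$, and $B\le2t_3/3\le4/3$. It follows that
$N_1=3$, $N_2=2$, and thus $N_3\ge6$. The condition $0\le y_3(e)\le4/3$ leaves
these values of $(e,D_3(e),y_3(e))$:
\[
(2,6,\tfrac23),\quad(3,4,0),\quad(4,4,\tfrac43),\quad(6,0,0),\quad
(7,0,\tfrac43).
\]
The order 6 is excluded by part 1 of Lemma \ref{glob}. The orders 3 and 4
together force $t_3=2$ and $\sum D_x>16$. The orders 3 and 2 together force
$t_3\ge1$, and then $\sum D_x=16$ leaves only the first pattern of Lemma
\ref{none}. So the order 7 occurs. Then $D_3(3)=6$, the fiber is $7\;1^2$, and we
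have the pattern of degree 9.

Normalize the eigenvalues of $g_2$ to $1,-1,-1$, and those of $g_3$ to three
distinct seventh roots of unity with product 1. Then $g_1$ has the eigenvalues
$1,\omega,\omega^2$. There are five choices for $g_3$, and each determines $L$ by
rigidity. Three are realized by symmetric squares of Gauss equations. The other
two are realized by the 3-dimensional representations of the finite group
$\mathrm{PSL}_2(\mathbb F_7)$, and are excluded. \qed

It remains to remove the assumption of Lie-irreducibility.

\begin{lemma}\label{last}
Under the assumptions of Theorem $\ref{main}$, if $\varphi$ is non-classical then
$L$ is Lie-irreducible.
\end{lemma}
\proof In the notation of Lemma \ref{red}, the pair $(L',\varphi')$ is in case 2
or 3 of the theorem. The signature $N'$ of $\varphi'$ is therefore $(2,4,5)$, or
$(2,3,r)$ with $r\in\{7,8,9,14\}$. At a point above $z$ where $\psi$ has the
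order $e$, its entry is $N_z/\gcd(N_z,e)$. So $\kappa(N)\ne0$, as otherwise all
entries would divide 4 or 6.

Let $U$ be the uniformizing equation of the hyperbolic orbifold with the
signature $N$. Then $\psi^*U$ is rigid of order 2, with the projective local
orders $N'$. If $\deg\psi>1$, the proof of Lemma \ref{two} places $\psi$ in Table
1 or 2 of \cite{vid}. The orders of the transformed equations in those tables all
have the form $(k,k,k')$, $(2,k,2k)$ or $(3,k,3k)$. Since $N'$ has none of these
forms, $\deg\psi=1$ and $L=L'\otimes K$.

Let $z_1,z_2,z_3$ be the singular points of $L'$, with the orders $2,\ell,m$. Let
$\nu_z(\zeta)$ be the multiplicity of the eigenvalue $\zeta$ in the local
monodromy of $\ad L'$. Put $c_z=\sum(\nu_z(1)-\nu_z(\zeta))$, where $\zeta$ runs
over the eigenvalues of the local monodromy of $\End K$. Define $c_x$ in the same
way for the pull-backs. The equation $\ad L'\otimes\End K$ is a direct summand of
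$\ad L$, so neither it nor its pull-back has any cohomology. By the
Euler--Poincar\'e formula, $\sum c_z=\sum c_x=0$.

Let $\rho$ be the local eigenvalue ratio of the underlying Gauss equation. The
eigenvalues for $\ad L'$ are $1,\rho^{\pm1}$ in order 2, and
$1,1,\rho^{\pm1},\rho^{\pm1},\rho^{\pm2}$ in order 3. By Table \ref{tab}, all
terms of all $c_x$ are non-negative, with one exception: order 2, degree 9, and
the unramified point above $z_1$. In that case we consider $\sum c_x-\sum c_z$.
The exceptional term cancels $c_1$. Above any other $z$ there are at least two
points with $c_x\ge c_z\ge0$; above $z_2$ we have $c_x=3c_2$. So in all cases
$c_x=0$ away from the exceptional point.

It follows that $K$ is singular at most at $z_1,z_2,z_3$, with projective orders
dividing $2,\ell,m$. Its eigenvalue ratios at $z_3$ lie in $\{1,\rho^{\pm1}\}$,
and the same holds at $z_2$ when $\ell=4$. Thus the local monodromies of $K$ at
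$z_1$ and $z_3$ are semisimple with at most two eigenvalues each. An irreducible
pair of such matrices has size at most 2. In size 2 the projective orders are
exactly $2,\ell,m$. No finite dihedral or polyhedral group has such a generating
triple. Hence $K$ has order 1. \qed

\section{The degree of non-classical coverings}\label{degree}

Here we prove the inequality of Theorem \ref{bound}. By Lemma \ref{red} we may
assume that $L$ is Lie-irreducible. Write $h=h(\varphi^*L)$. Section
\ref{patterns} settles the case $h=0$. So let $h\ge2$, and suppose that
\begin{equation}\label{contra}
d>24+18h\ge60 .
\end{equation}
List the branching orders above each $z$ in decreasing order, writing each $e_x$
exactly $e_x$ times. The $i$-th entries of these lists form a signature
$e^{(i)}$. We have $e^{(1)}=e^{(2)}=p$, and by (\ref{hpull})
\begin{equation}\label{sums}
\sum_{i=1}^d\kappa(e^{(i)})=2g_X-2,\qquad\sum_{i=1}^d\Psi(e^{(i)})=h .
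\end{equation}
If $g_Y\ge1$, every signature has $\Psi\ge3/2$. So $Y=\PP^1$. Further,
$\kappa(p)\ge-2/d>-1/30$. Since $p$ has at least three entries and is not of the
form $(2,2,r)$, we conclude that $\kappa(p)\ge0$.

\begin{lemma}\label{crude}
We have $n\ge3$ and $h<7n/3$, and $\varphi^*L$ has at most $n+2$ singular points.
If $L$ is not Fuchsian, then $d\le2n+2+h$ and $n\ge29$.
\end{lemma}
\proof If $L$ is not Fuchsian, then $d(n-1)\le\sum D_x\le2M+h$. Together with
(\ref{contra}) this gives $2n>22+17h$, and the claims on $n$, $h$, $d$ follow.

Let $s$ be the number of singular points of $\varphi^*L$. By (\ref{hpull}),
\[
s\le(n+1)(1-g_X)+h/(2n-2).
\]
Let $L$ be Fuchsian, with projective local orders $k_z\le\infty$. Then
$\kappa(k)>0$. So either $k=(2,3,7)$ and $\kappa(k)=1/42$, or $\kappa(k)\ge1/24$.
The Hurwitz formula gives $d\,\kappa(k)\le2g_X-2+s$, where $s$ may be replaced by
$6s/7$ if $k=(2,3,7)$. For $n=2$ this contradicts (\ref{contra}). For $n\ge3$ it
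gives
\[
24+18h<42(n-1)+21h/(n-1).
\]
Hence $h<7n/3$; for $n=3$ we use that $h$ is even. The bound $s\le n+2$ follows
in all cases. \qed

Put $\alpha=5/2$ if $n=3$, and $\alpha=5$ if $n\ge4$. Define
\[
F(e)=\Psi(e)-\alpha\,\big(\kappa(e)+1/30\big).
\]
A signature is {\em admissible} if each $e_z$ is the order of a point above $z$.

\begin{lemma}\label{cheap}
The minimum of $F$ on the admissible signatures is attained at a signature with
at least three entries.
\end{lemma}
\proof Replacing $e_z=1$ by $e$ changes $F$ by $\eta_z(e)-\alpha(1-1/e)$. It is
enough to find three fibers, each containing a ramified point for which this
change is not positive. Suppose that all such points lie above $z_1$ or $z_2$.

By (\ref{hpull}) and Lemmas \ref{loc} and \ref{glob}, the $\eps_x$ outside these
two fibers sum to at most $h+2d<37d/18$. For $n=3$ they sum to at most
$h+2d/3<13d/18$. The fiber above any $z\ne z_1,z_2$ contributes at least
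$(d-t_z)\alpha/2$. So $t_z\ge8d/45$, and $t_z\ge11$. Then
$D_z\le(2M+h)/11\le3M/11$, and $\eta_z(e)\ge5M/22$ for $e\ge2$. Repeating the
estimate with this value gives
\[
d-t_z<10d/M .
\]
Taking for $z$ a third branch point, we get $d>M/5$. If $L$ is Fuchsian, we can
also take a third singular point. Then $11\le t_z\le n+2$, so $M\ge80$ and
$7d/8<n+2$. If $L$ is not Fuchsian, then $17d/18<2n+2$. In both cases
$d<11(n+1)/5$. Together with $d>M/5$ this gives $n\le11$ and $d<27$, contrary to
(\ref{contra}). \qed

We now estimate $F$ on admissible signatures with at least three entries. For
these $\Psi\ge0$. Five cases cover all of them.
\begin{itemize}
\item If $\kappa\ge0$, then $F\ge(M-\alpha)/42-\alpha/30$ or
$F\ge(n-1)/3-\alpha/30$. So $F\ge1/30$, and $F\ge1$ for $n\ge8$.
\item If $\kappa\le-1/21$, then $F\ge1/28$.
\item For $(2,3,5)$ we have $F=\Psi\ge0$, and
$30F=30h(L)+15\eps_1(2)+10\eps_2(3)+6\eps_3(5)$ is an integer. If it is zero,
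then each $\eps_i(e)$ is divisible by $e$ and exceeds $-e$, so all three vanish.
For $3\le n\le7$ this contradicts part 5 of Lemma \ref{loc}. So $F\ge1/30$ for
$n\le7$.
\item For $(2,2,r)$ with $r\ge22$ and $n\le19$, the equation is Fuchsian, and
$u_3(r)\ge n-n^2/22>5/2$. So $\Psi>1/2$ and $F>1/3$.
\item For $(2,2,r)$ with $n\ge20$, we have $F\ge0$ if $r\le30$. An order $r>30$
does not occur. Indeed, it would give $\kappa(p)>2/15$. The function
$F+1/6=\Psi-5\kappa$ is non-negative on signatures with at least three entries,
hence on all admissible ones by Lemma \ref{cheap}. Then (\ref{sums}) gives
$h+10\ge4(M-5)/15$, contrary to $h<7n/3$.
\end{itemize}
By Lemma \ref{cheap}, for $n\le7$ all $F(e^{(i)})$ are at least $1/30$. For
$n\ge8$ they are non-negative, and the first two are at least 1. In both cases
their sum is at least 2. Now (\ref{sums}) gives
\[
h\ge2+\alpha\,(d/30-2)\ge2+(d-60)/12 .
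\]
So $d\le36+12h\le24+18h$. This contradicts (\ref{contra}), and the inequality is
proved.

\section{Existing transformations and identities}\label{ids}

Here we prove the existence statements of both theorems. By (\ref{hpull}), an
irreducible pull-back under a rational function is rigid exactly when $L$ is
rigid and $\sum e_xu_x=2d-2$. Suppose that $L$ has regular singularities with
semisimple local monodromies, and let $v_z(\xi)\ge0$ be the multiplicity of
$\xi\in\CC^*$ as an eigenvalue at $z$. The condition then takes the form
\[
\sum_x\ \sum_{\{\xi,\xi'\}:\ \xi^{e_x}=\xi'^{e_x}}
\big(v_{\varphi(x)}(\xi)-v_{\varphi(x)}(\xi')\big)^2=2d-2 .
\]
This tells which of these equations a given classical covering transforms.

To see that such equations exist, let $\varphi:\PP^1/H\to\PP^1/G$ be classical.
Let $S\subset\PP^1$ be a union of free $G$-orbits, with $n+1\ge3$ points. We
construct a Jordan--Pochhammer equation singular at $S$. Put $q=2^n$ and $c=2q$.
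Let $A$ be the $n\times n$ matrix with the entries $q-1$ on the diagonal, $q-c$
below it, and $(q-c)/c$ above it. Let $R_i$ be the identity matrix with the
$i$-th row of $A$ added to its $i$-th row. If $A_+$ and $A_-$ are the strictly
upper and lower parts of $A$, then
\[
R:=R_1\cdots R_n=(1-A_+)^{-1}(q+A_-).
\]
So $R-c$ has rank 1, and the remaining eigenvalue of $R$ is $q^n/c^{n-1}=2$. Put
$R_{n+1}=cR^{-1}$. The matrices $R_1,\dots,R_{n+1}$ are pseudo-reflections with
the eigenvalue $q$, and the product of the $R_i/2$ is 1.

The matrix $A=(1-A_+)(R-1)$ is invertible and has no zero entries. Hence any
positive powers of $R_1,\dots,R_n$ generate an irreducible group. So the equation
$J$ with regular singularities and the monodromies $R_i/2$ at $S$ is
Lie-irreducible. It is rigid, because $(n+1)(2n-2)=2M$. By rigidity,
$\gamma^*J\cong J$ for all $\gamma\in G$. By Schur's lemma, the projective
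monodromy of $J$ extends to the fundamental group of the punctured line
$\PP^1/G$. That group is free, so the extension lifts to a linear representation.
We obtain a Lie-irreducible equation $L$ of order $n$ on $\PP^1/G$, with
$h(\varphi^*L)\le h(J)=0$. The order $n$ can be arbitrarily large.

The transformations of case 2 are given explicitly in \cite[Section 4]{vid}. In
case 3 both equations have $\sum D_z=4+6+6=16$, so they are rigid. Let
$\varphi_2$ be the degree 9 function of \cite[Section 4]{vid}. Let $Q$ be the
cubic polynomial whose cube is its denominator, normalized by $Q(0)=1$. Squaring
the first degree 9 identity there, and using the formulas of Pfaff and Clausen,
gives
\[
\hpg32{\frac3{14},\,\frac5{14},\,\frac12}{\frac57,\,\frac67}{\frac x{x-1}}
=\frac{(1-x)^{3/14}}{Q(x)^{1/14}}\;
\hpg32{\frac1{42},\,\frac5{14},\,\frac{29}{42}}{\frac57,\,\frac67}{\varphi_2(x)}.
\]
This completes the proof of Theorem \ref{main}.

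Finally, the degree 24 covering of Table \ref{tab} gives an equation of order 2
with $s=3$ singular points, all of projective order 7. Composing with a cyclic
covering of degree 7 which branches above two singular points replaces $(d,s)$ by
$(7d,\,7s-14)$. This preserves the relation $d=36s-84$. Since $h=2s-6$, we have
$d=24+18h$ for all $d=24\cdot7^j$. So neither constant in Theorem \ref{bound} can
be lowered.

\end{document}
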